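\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathop{\textsf E}\nolimits}
\newcommand{\Pp}{\mathop{\textsf P}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\He}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\BL}{d_{\mathrm{BL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
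\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp deviation bounds in the random-marginal CLT]
{Sharp Deviation Bounds in the Random-Marginal Central Limit Theorem
for Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an isotropic log-concave random vector in $\R^n$, and let $\mu_U$
be its marginal on a uniformly random orthonormal $k$-frame $U$. We determine
the worst-case size of every moment of the distance to the Gaussian law:
\[
 \sup_X\bigl(\E\,\TV(\mu_U,\gamma_k)^p\bigr)^{1/p}
 \asymp\min\Bigl\{1,\ \frac{k^{3/2}}n+\frac{\sqrt{kp}}n
 +\Bigl(\frac pn\Bigr)^{3/2}\Bigr\}
\]
for all $1\le k\le n$ and $p\ge1$. This identifies, up to constants in the
exponent, the measure of the exceptional set in the central limit theorem for
convex bodies. The upper bound is proved for relative entropy, in the form of
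a deviation inequality, and also covers the Wasserstein distances $W_1$ and
$W_2$.

The proof joins the Gaussian law to $\mu_U$ by Gaussian mixtures built from
stochastic localization. The entropy produced along this path is bounded by
the norms of a cubic and a quartic polynomial in $U$, whose moments are then
estimated as Gaussian chaoses.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a log-concave random vector in $\R^n$ which is isotropic, meaning
that $\E X=0$ and $\E XX^T=I_n$. For an $n\times k$ matrix $U$ with
orthonormal columns, let $\mu_U$ denote the law of $U^TX$. We compare $\mu_U$
with the standard Gaussian law $\gamma_k$, and then let $U$ be uniformly
distributed, so that the distance becomes a random variable. If $\nu$ has
density $f$ and $\gamma_k$ has density $\phi$, put
\[
 D(\nu\|\gamma_k)=\int f\log\frac f\phi,\qquad
 d_H^2=\int(\sqrt f-\sqrt\phi)^2,\qquad
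 \TV=\frac12\int|f-\phi|.
\]
We also use the Wasserstein distances $W_1,W_2$, and the distance $\BL$, the
supremum of $\int h\dd(\nu-\gamma_k)$ over $1$-Lipschitz $h$ with $|h|\le1$.
Standard inequalities, the last one due to Talagrand \cite{Talagrand}, give
\begin{equation}\label{eq:metrics}
 \tfrac12\BL\le\TV\le d_H\le\sqrt D,\qquad \BL\le W_1\le W_2\le\sqrt{2D}.
\end{equation}
Throughout, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm of a vector,
matrix or tensor, $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, and $C,c$ are positive
universal constants.

Klartag proved that $\mu_U$ is close to $\gamma_k$ in total variation for most
$U$ \cite{KlartagCLT}, and then obtained a power-law error for $k$ up to a
small power of $n$ \cite{KlartagPower}. For $k=1$ the order of the typical
error is now known. Klartag and Sodin \cite{KlartagSodin} found the rate $1/n$
for independent coordinates. Bobkov, Chistyakov and G\"otze
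\cite{BCG1,BCG2} reached the scale $(\log n)/n$ for dependent vectors, with
stretched-exponential deviation bounds under a Poincar\'e inequality. For
general isotropic log-concave vectors, Hu \cite[Theorem~1.1]{Hu} proved
\begin{equation}\label{eq:Hu}
 \E W_1(\mu_U,\gamma_1)\le\frac Cn\qquad(k=1)
\end{equation}
and showed that centered exponential coordinates attain this order. Klartag
\cite{KlartagBCG} then proved the same rate, in mean square, for the
Kolmogorov distance and for the $L^2$ distance between densities.

The last two results bound the first or second moment of the distance.
Accordingly, they show that an error $t/n$ has probability $O(t^{-1})$ or
$O(t^{-2})$. We find the true probability, for every dimension of the marginal
and every size of the error. The answer is expressed through
\begin{equation}\label{eq:eps}
 \eps_{k,p}:=\frac{k^{3/2}}n+\frac{\sqrt{kp}}n+\Bigl(\frac pn\Bigr)^{3/2}.
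\end{equation}

\begin{theorem}\label{thm:main}
For every isotropic log-concave $X\in\R^n$, every $1\le k\le n$ and every
$1\le p\le n$,
\begin{equation}\label{eq:main}
 \Pp\bigl\{D(\mu_U\|\gamma_k)>C\eps_{k,p}^2\bigr\}\le e^{-p}.
\end{equation}
Moreover, for every $p\ge1$ and $d\in\{\TV,d_H,W_1,W_2\}$,
\begin{equation}\label{eq:moments}
 \|d(\mu_U,\gamma_k)\|_p\le C\eps_{k,p}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:Hu} is the case $k=p=1$, $d=W_1$. None of the three terms
in \eqref{eq:eps} can be reduced, even for the weakest of our distances.

\begin{theorem}\label{thm:lower}
Suppose that the coordinates of $X$ are independent and that each $X_j+1$ is
exponential with mean one. Then, for all $1\le k\le n$ and $p\ge1$,
\[
 \|\BL(\mu_U,\gamma_k)\|_p\ge c\min\{1,\eps_{k,p}\}.
\]
\end{theorem}

The two theorems give the formula in the abstract. They also give the size of
the exceptional set.

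\begin{corollary}\label{cor:tail}
Let $d\in\{\TV,W_1\}$, let $Ck^{3/2}/n\le\delta\le1$, and put
\[
 q=\min\{n^2\delta^2/k,\ n\delta^{2/3}\}.
\]
Then $\Pp\{d(\mu_U,\gamma_k)>\delta\}\le e^{-cq}$. If $\delta\le c$ and $X$ is
as in Theorem~\ref{thm:lower}, this probability is at least $e^{-Cq}$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:main} with $p$ a small multiple of $q$; the lower
restriction on $\delta$ ensures $p\ge1$. For the other bound, let $p$ be a
large multiple of $q$, so that $\|\BL\|_p>4\delta$ by
Theorem~\ref{thm:lower}. The two theorems give $\|\BL\|_{2p}\le C\|\BL\|_p$.
The Paley--Zygmund inequality for $\BL^p$ now shows that $\BL>2\delta$ with
probability at least $e^{-Cp}$.
\end{proof}

For $k=1$ and $C\le t\le n$, the probability of an error $t/n$ is therefore at
most
\[
 \exp\bigl(-c\min\{t^2,n^{1/3}t^{2/3}\}\bigr),
\]
in place of the bound $C/t$ of \cite[Corollary~1.4]{Hu}. This is small enough
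to control all directions of a large subspace at once.

\begin{corollary}\label{cor:subspace}
Let $1\le m\le cn$. With probability at least $1-e^{-m}$, every unit vector
$u$ in a uniformly random $m$-dimensional subspace satisfies
\[
 D(\mu_u\|\gamma_1)^{1/2}\le C\Bigl(\frac{\sqrt m}n+\Bigl(\frac mn\Bigr)^{3/2}\Bigr).
\]
\end{corollary}

\begin{remark}[Related methods]
Projections of general random vectors onto several dimensions were studied by
Meckes \cite{MeckesProj} in the bounded-Lipschitz distance, and by Reeves
\cite{Reeves} in entropy and $W_2$ for Gaussian matrices. Our tool is Eldan's
stochastic localization \cite{Eldan}. The idea of bounding the entropy of a
nearly Gaussian vector through the localization martingale comes from Eldan,
Mikulincer and Zhai \cite{EMZ}. Their bounds involve the fluctuations of the
covariance process. Here those fluctuations are absorbed into the
interpolating Gaussians, and only third moments remain. The example in
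Theorem~\ref{thm:lower}, and the use of its third moment, are taken from
\cite{Hu}.
\end{remark}

Here is an outline of the proof. Let $a_t,A_t,T_t$ be the barycenter,
covariance and third central moment of the localized measure. The averaged
Gaussian law $\E N(U^Ta_t,U^TA_tU)$ moves from $\gamma_k$ to $\mu_U$. In its
evolution equation the second-order terms cancel, leaving terms of orders
three and four with coefficients built from $T_t$. By withholding part of the
Gaussian variance and releasing it gradually, we turn this equation into a
Fokker--Planck equation. The result is a bound for each fixed frame,
\[
 D(\mu_U\|\gamma_k)\le|S[U]|^2+|R[U]|^2+\text{a stopping error},
\]
where $S$ and $R$ are Hilbert-space-valued forms of degrees three and four
that do not depend on $U$. Their large-time parts are controlled, with no
logarithmic loss, by the bounded supermartingale $I-tA_t$. Their small-time
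parts are controlled by the dimension-free Poincar\'e inequality.

\begin{remark}[Scope]
The proof relies on the recent solution of the Kannan--Lov\'asz--Simonovits
(KLS) conjecture, which \cite{Hu,KlartagBCG} do not need. We do not treat
entropy deviations of probability below $e^{-n}$. We claim optimality for
entropy and Wasserstein distance only when $\eps_{k,p}$ is bounded, and we do
not address the possibly better rates for symmetric $X$.
\end{remark}

Section~\ref{sec:basic} contains two estimates that do not involve
log-concavity. Section~\ref{sec:lower} derives the lower bound, using the
upper bound to control an error term. The upper bound is proved independently
of it in Sections~\ref{sec:inputs}--\ref{sec:end}. An elementary comparison of
exponents is left to the appendix.

\section{Two basic estimates}\label{sec:basic}

\begin{lemma}\label{lem:hermite}
Let $g$ be a Gaussian density on $\R^k$ with covariance $V\ge sI$, and let $M$
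be a tensor of order $j$. Then
$\int\ip M{\nabla^jg}^2/g\le j!\,s^{-j}|M|^2$.
\end{lemma}

\begin{proof}
In standardized coordinates, $\ip M{\nabla^jg}/g$ is, up to sign, the Hermite
polynomial of degree $j$ with coefficient tensor $(V^{-1/2})^{\otimes j}M$.
Its second moment is at most $j!$ times the squared norm of that tensor.
\end{proof}

Let $F$ be a $d$-linear form on $\R^n$ with values in a Hilbert space $\cH$,
not necessarily symmetric. Put $|F|^2=\sum|F(e_{i_1},\dots,e_{i_d})|^2$. A
\emph{slice} of $F$ is obtained by fixing one argument to be a unit vector. A
\emph{trace} is obtained by putting $e_i$ in two arguments and summing over
$i$. For $n\times k$ matrices $M_1,\dots,M_d$, let
$F[M_1,\dots,M_d]\in\cH\otimes(\R^k)^{\otimes d}$ be the array of values of
$F$ on their columns, and write $F[M]=F[M,\dots,M]$. For $d\in\{3,4\}$, call
$F$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $|F|\le\sqrt n$;
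\item[(b)] every slice has norm at most $n^{1/6}$;
\item[(c)] $|F(x_1,\dots,x_d)|\le1$ for all unit vectors $x_i$;
\item[(d)] when $d=3$, every trace has norm at most $\sqrt n$; when $d=4$,
every trace has norm at most $n^{2/3}$ and every double trace has norm at
most $n$.
\end{enumerate}

We use Lata\l a's theorem \cite[Theorem~1]{Latala}; see also \cite{Lehec}. If
$M$ is a real $m$-linear form, $N_1,\dots,N_m$ are independent standard
Gaussian vectors and $p\ge2$, then
\begin{equation}\label{eq:latala}
 \|M(N_1,\dots,N_m)\|_p\le C_m\sum_\cP p^{|\cP|/2}\|M\|_\cP.
\end{equation}
Here $\cP$ runs over the partitions of the arguments, and $\|M\|_\cP$ is the
supremum of $\ip M{\bigotimes_{B\in\cP}x_B}$ over unit tensors $x_B$ indexed
by the blocks.

\begin{proposition}\label{prop:frames}
If $F$ is admissible, $1\le k\le n$ and $1\le p\le n$, then
$\|F[U]\|_p\le C\eps_{k,p}$.
\end{proposition}

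\begin{proof}
If $k>n/4$, then $|F[U]|\le|F|\le8k^{3/2}/n$. So let $k\le n/4$; we may also
assume $p\ge2$. Let $G,G_1,G_2,\dots$ be independent $n\times k$ matrices, and
$g,g_1,g_2,\dots$ independent vectors in $\R^n$, all with independent
$N(0,1/n)$ entries. In the polar decomposition $G=U(G^TG)^{1/2}$ the factors
are independent, and $|F[G]|\ge s_{\min}(G)^d|F[U]|$. Since
$\E s_{\min}(G)\ge1-\sqrt{k/n}\ge1/2$ \cite[Theorem~II.13]{DS}, we get
$\|F[U]\|_p\le2^d\|F[G]\|_p$.

\emph{Independent matrices.} For a linear map $M$ from $\R^n$ to a Hilbert
space, Gaussian concentration gives
\begin{equation}\label{eq:linear}
 \|MG\|_p\le\sqrt{k/n}\,|M|+C\sqrt{p/n}\,\|M\|_\op
 \le\sqrt{k/n}\,|M|+C\|Mg\|_p.
\end{equation}
Applying this conditionally to each argument in turn, we obtain
\[
 \|F[G_1,\dots,G_d]\|_p\le C\sum_{J\subset\{1,\dots,d\}}
 (k/n)^{|J|/2}\,\|F_J(g_i:i\notin J)\|_p,
\]
where $F_J$ is $F$ regarded as a form in the arguments outside $J$, with
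values in $\cH\otimes(\R^n)^{\otimes J}$. These values span a
finite-dimensional space. Pairing with a standard Gaussian vector in that
space adds one argument, denoted $*$, and multiplies the $L^p$ norm by a
factor of order $\sqrt p$. By \eqref{eq:latala}, the last display is at most a
constant times a sum of terms
\begin{equation}\label{eq:terms}
 n^{-d/2}k^{j/2}p^{r/2}\|F_J\|_\cP,
\end{equation}
where $j=|J|$ and $r$ is the number of blocks of $\cP$ not containing $*$.

If none of these $r$ blocks is a singleton, then $j+2r\le d$ and we use (a).
If $r=d$, then $j=0$ and we use (c). In the remaining case one of them is a
singleton, $1\le r<d$ and $j+r\le d$, and we use (b). Each time,
\eqref{eq:terms} is at most $\eps_{k,p}$; see Appendix~\ref{app}.

\emph{A single matrix.} By Wick's formula, $F[G]$ is a sum over the partial
pairings of the $d$ arguments. Each pair replaces the form by the
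corresponding trace and contributes a tensor factor $I_k/n$, of norm
$\sqrt k/n$. The resulting form $F'$, of degree $m$, is evaluated at the Wick
power of $G$, which gives
\[
 m^{m/2}\,\E\bigl[F'[G_1,\dots,G_m]\bigm|(G_1+\dots+G_m)/\sqrt m=G\bigr].
\]
By Jensen's inequality we may pass to independent matrices. The empty pairing
was treated above. For the others, the first inequality in \eqref{eq:linear}
gives $\|F'[G_1,\dots,G_m]\|_p\le C((k+p)/n)^{m/2}|F'|$. By (d), their
contributions are at most constant multiples of
\begin{equation}\label{eq:traceterms}
 \frac{\sqrt{k(k+p)}}n,\qquad\frac{\sqrt k\,(k+p)}{n^{4/3}},\qquad\frac kn.
\end{equation}
These are also at most $C\eps_{k,p}$.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

We first show that a third moment is detected by a bounded Lipschitz function,
up to a fraction of the Hellinger distance.

\begin{lemma}\label{lem:detect}
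Let $\nu$ be isotropic and log-concave on $\R^k$, and put
$\kappa=|\int y^{\otimes3}\dd\nu|$. For every $L\ge1$,
\[
 \kappa\le3L\,\BL(\nu,\gamma_k)+\frac CL(1+\kappa)^2d_H(\nu,\gamma_k).
\]
\end{lemma}

\begin{proof}
Assume $\kappa>0$, let $M=\kappa^{-1}\int y^{\otimes3}\dd\nu$, and set
\[
 Q(y)=M(y,y,y)-3\sum_iM(e_i,e_i,y),\qquad
 \Xi=|Q|+|\nabla Q|+|\nabla^2Q|.
\]
Then $\int Q\dd\nu=\kappa$ and $\int Q\dd\gamma_k=0$. Under either measure,
$\nabla Q$ is centered and $\|\nabla^2Q\|_2=6$. Two applications of the
Poincar\'e inequality \eqref{eq:kls} below give $\|\Xi\|_2\le C(1+\kappa)$.
Moments of polynomials of bounded degree are comparable under log-concave
measures \cite[Theorem~7]{CW}, so also $\|\Xi\|_4\le C(1+\kappa)$.

On $\{\Xi\le L\}$ the function $Q$ is $3L$-Lipschitz. This follows from
Taylor's formula for points at distance at most one, and from $|Q|\le L$
otherwise. Extend this restriction to a $3L$-Lipschitz function $h$ with
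$|h|\le L$. Then $|Q-h|\le2\Xi^2/L$ everywhere, and by Cauchy--Schwarz
\[
 \Bigl|\int(Q-h)\dd(\nu-\gamma_k)\Bigr|
 \le d_H\Bigl(2\int(Q-h)^2\dd(\nu+\gamma_k)\Bigr)^{1/2}
 \le\frac CL(1+\kappa)^2d_H.
\]
Finally, $\int h\dd(\nu-\gamma_k)\le3L\,\BL$.
\end{proof}

Let $X$ now be as in Theorem~\ref{thm:lower}, and let $r_1,\dots,r_n\in\R^k$
be the rows of $U$. The third moment of $\mu_U$ is $2\sum_jr_j^{\otimes3}$;
write $\kappa(U)$ for its norm.

\begin{lemma}\label{lem:kappa}
For $n\ge4$ and $1\le p\le n$, we have
$c\eps_{k,p}\le\|\kappa(U)\|_p\le C\eps_{k,p}$.
\end{lemma}

\begin{proof}
The form $\sum_jx_jy_jz_j$ is admissible, which gives the upper bound. For the
lower bound, we may multiply the rows by independent random signs $\sigma_j$.
Each row is distributed as the first $k$ coordinates of a uniform point of the
sphere. First,
\[
 \E\kappa^2=4n\E|r_1|^6\ge4k^3/n^2,
\]
and $\|\kappa\|_1\ge\|\kappa\|_2^3/\|\kappa\|_4^2\ge ck^{3/2}/n$ by the upper
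bound. Second, pair the tensor with $I_k\otimes e_1/\sqrt k$ and apply
Jensen's inequality conditionally on the signs:
\[
 \|\kappa\|_p\ge\frac2{\sqrt k}\Bigl\|\sum_j\sigma_j|r_j|^2|r_{j1}|\Bigr\|_p
 \ge\frac2{\sqrt k}\,\E\bigl(|r_1|^2|r_{11}|\bigr)\Bigl\|\sum_j\sigma_j\Bigr\|_p
 \ge c\frac{\sqrt{kp}}n.
\]
We used $\E|r_1|^2|r_{11}|\ge ckn^{-3/2}$ and
$\|\sum\sigma_j\|_p\ge c\sqrt{pn}$, valid for $p\le n$. Third, pairing with
$e_1^{\otimes3}$ and averaging over $\sigma_2,\dots,\sigma_n$ gives
$\|\kappa\|_p\ge2\|r_{11}\|_{3p}^3\ge c(p/n)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
No marginal of $X$ is Gaussian, since none has an everywhere finite Laplace
transform. This settles $n<4$. For $n\ge4$, note that $\|\BL\|_p$ is
nondecreasing in both $k$ and $p$. We may therefore assume $k\le n^{2/3}$ and
$p\le n/4$, so that $\eps_{k,p}\le3$. The two lemmas and \eqref{eq:moments}
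give
\[
 c\eps_{k,p}\le3L\|\BL\|_p+\frac CL\|1+\kappa\|_{4p}^2\|d_H\|_{2p}
 \le3L\|\BL\|_p+\frac{C'}L\eps_{k,p}.
\]
Take $L$ to be a large universal constant.
\end{proof}

\section{External inputs and their consequences}\label{sec:inputs}

\subsection{Poincar\'e inequality and slicing}

The KLS theorem \cite[Theorem~1.1]{BKL}, see also \cite{BK}, states that every
isotropic log-concave measure $\nu$ satisfies
\begin{equation}\label{eq:kls}
 \Var_\nu h\le C\int|\nabla h|^2\dd\nu
\end{equation}
for locally Lipschitz $h$. It extends to vector-valued $h$ by summing over
coordinates. The slicing theorem \cite{KLslicing} states that an isotropic
log-concave density $f$ on $\R^m$ satisfies
\begin{equation}\label{eq:slicing}
 \|f\|_\infty\le C^m.
\end{equation}
In particular, $D(\mu_U\|\gamma_k)\le Ck$ for every $U$.

\subsection{Third moments}

Consider a log-concave measure with covariance $A$ and third central moment
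$T$. We write $T(x)$ for the matrix $T(x,\cdot,\cdot)$ and $T(x,y)$ for the
vector $T(x,y,\cdot)$. For a matrix $M$, put
$T{:}M=\sum M_{ij}T(e_i,e_j)$. Define a vector $v$ and a matrix $\Gamma$ by
\[
 v=T{:}I,\qquad\Gamma(x,y)=\ip{T(x)}{T(y)}.
\]
Let $\widetilde T=(A^{-1/2})^{\otimes3}T$ be the third moment in isotropic
position. Letwin's inequality for quadratic forms \cite[Theorem~1.2]{Letwin}
implies $|\widetilde T(x)|^2\le8|x|^2$; see \cite[Lemma~4.2]{Hu}. This
inequality and its adjoint give
\begin{equation}\label{eq:T}
 |T(x)|^2\le8\|A\|_\op^2\ip{Ax}x,\qquad
 |T{:}M|^2\le8\|A\|_\op|A^{1/2}MA^{1/2}|^2.
\end{equation}
In an eigenbasis of $A$, with eigenvalues $\lambda_i$, the weighted
arithmetic--geometric mean inequality and the symmetry of $\widetilde T$ give
\begin{equation}\label{eq:amgm}
 \sum_{i,j,l}\lambda_i^\alpha\lambda_j^\beta\lambda_l^\chi\,
 \widetilde T_{ijl}^2\le8\Tr A^{\alpha+\beta+\chi}
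 \qquad(\alpha,\beta,\chi\ge0).
\end{equation}
Next regard $\widetilde T$ as an operator $\R^n\to\R^n\otimes\R^n$, of norm at
most $\sqrt8$. Then $\Gamma=A^{1/2}\Gamma'A^{1/2}$ with
$\Gamma'=\widetilde T^*(A\otimes A)\widetilde T$, and
$\Gamma'^2\le8\widetilde T^*(A^2\otimes A^2)\widetilde T$. Hence
\begin{equation}\label{eq:Gamma}
 |\Gamma|^2=\Tr(A\Gamma'A\Gamma')\le\Tr(A^2\Gamma'^2)\le64\Tr A^6.
\end{equation}

\subsection{Stochastic localization}

Until Section~\ref{sec:end} we assume that $X$ is bounded. Let $B$ be an
independent Brownian motion, let $\theta_t=tX+B_t$, and let $(\cF_t)$ be the
filtration of $\theta$. The following facts can be found in
\cite{KLnotes,KLthin}. The conditional law of $X$ given $\cF_t$ is the law of
$X$ reweighted by $e^{\ip{\theta_t}x-t|x|^2/2}$. It is log-concave and
satisfies the Poincar\'e inequality with constant $1/t$. Its barycenter $a_t$,
covariance $A_t$ and third central moment $T_t$ are bounded smooth functions
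of $\theta_t$, with $\nabla_\theta a=A$ and $\nabla_\theta A=T$. For an
$(\cF_t)$-Brownian motion $W$,
\begin{equation}\label{eq:sde}
 \dd a_t=A_t\dd W_t,\qquad\dd A_t=T_t(\mathrm dW_t)-A_t^2\dd t,
 \qquad A_t\le I/t,
\end{equation}
and $a_t\to X$ almost surely.

Guan's estimate \cite{Guan}, in the form proved in \cite[Section~5]{KLthin},
says that $\sum_i\Pp\{\lambda_i(A_t)\ge3\}\le Cn\exp(-t^{-\alpha})$ for a
universal $\alpha>0$. Since $A_t\le I/t$, it follows that
\begin{equation}\label{eq:guan}
 \E\Tr A_t^r\le C_rn\qquad(t>0,\ r\ge1).
\end{equation}

\section{An exact interpolation by Gaussian mixtures}\label{sec:interp}

Let $c_0\in(0,1/4]$ be a universal constant, to be fixed in
Proposition~\ref{prop:stop}, and put
\[
 s(t)=\frac{c_0}{(1+t^{1/4})^4},\qquad
 w_3=\frac1{|s'|s^2},\qquad w_4=\frac1{|s'|s^3}.
\]
Both weights are $O(t^{3/4})$ on $(0,1]$. On $[1,\infty)$ we have
$w_3=O(t^4)$ and $w_4=O(t^5)$. Define random forms
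\[
 S_t(x,y,z)=T_t(A_tx,y,z),\qquad R_t(x,y,z,u)=\ip{T_t(x,y)}{T_t(z,u)}.
\]
We regard $S=\sqrt{w_3}\,S_t$ and $R=\sqrt{w_4}\,R_t$ as deterministic forms
with values in $\cH=L^2(\Pp\otimes\,\mathrm dt)$. Their norms are shown to be
finite in Section~\ref{sec:estimates}. For a fixed frame $U$, set
\[
 \tau_U=\inf\{t:\lambda_{\min}(U^TA_tU)\le2s(t)\},\qquad
 \eta(U)=\Pp\{\tau_U<\infty\}.
\]

\begin{proposition}\label{prop:entropy}
For every fixed $U$,
\[
 D(\mu_U\|\gamma_k)\le|S[U]|^2+|R[U]|^2+Ck\sqrt{\eta(U)}.
\]
\end{proposition}

\begin{proof}
\emph{The evolution equation.} Write $\tau=\tau_U$. Let $g_t$ be the random
Gaussian density on $\R^k$ with mean and covariance
\[
 m_t=U^Ta_{t\wedge\tau},\qquad V_t=U^TA_{t\wedge\tau}U-s(t)I,
\]
and put $\rho_t=\E g_t$. Since $s$ decreases, $V_t\ge s(t)I$. A Gaussian
density satisfies $\partial_mg=-\nabla g$ and $\partial_Vg=\frac12\nabla^2g$.
Apply It\^o's formula using \eqref{eq:sde}. The quadratic variation of $m_t$
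contributes $\frac12\ip{U^TA_t^2U}{\nabla^2g_t}$ for $t<\tau$, and this cancels
the contribution of the drift $-A_t^2$. The covariation of $m_t$ and $V_t$ has
rate $S_t[U]$, and the quadratic variation of $V_t$ has rate $R_t[U]$. Thus
\begin{equation}\label{eq:pde}
 \partial_t\rho_t=\tfrac12|s'|\Delta\rho_t-\operatorname{div}\mathbf J_t,
 \qquad\mathbf J_t=\E[\mathbf1_{\{t<\tau\}}\mathbf j_t],
\end{equation}
where the $i$th coordinate of $\mathbf j_t$ is
\[
 \frac12\sum_{j,l}S_t[U]_{ijl}\,\partial_{jl}g_t
 -\frac18\sum_{j,l,h}R_t[U]_{ijlh}\,\partial_{jlh}g_t.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:hermite},
\begin{equation}\label{eq:flux}
 \int\frac{|\mathbf J_t|^2}{\rho_t}\le\E\int\frac{|\mathbf j_t|^2}{g_t}
 \le s^{-2}\E|S_t[U]|^2+s^{-3}\E|R_t[U]|^2.
\end{equation}

\emph{Entropy production.} The density $\phi_t$ of $N(0,(1-s(t))I)$ solves
\eqref{eq:pde} with $\mathbf J=0$, and $\phi_0=\rho_0$. Therefore, for almost
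every $t$,
\[
 \frac{\mathrm d}{\mathrm dt}D(\rho_t\|\phi_t)
 =-\frac{|s'|}2\int\rho_t\Bigl|\nabla\log\frac{\rho_t}{\phi_t}\Bigr|^2
 +\int\Bigl\langle\mathbf J_t,\nabla\log\frac{\rho_t}{\phi_t}\Bigr\rangle
 \le\frac1{2|s'|}\int\frac{|\mathbf J_t|^2}{\rho_t}.
\]
To justify these steps, note that on a bounded time interval the coefficients
are bounded and $(m_t,V_t)$ stays in a fixed compact set of nondegenerate
parameters. So the stochastic integrals are martingales, $\rho_t$ and
$\mathbf J_t$ have Gaussian decay together with their derivatives, and
$\log\rho_t$ and its gradient grow polynomially. Also, $s'$ is integrable.

Let $f=f_0+f_1$ be the density of $\mu_U$, split according to the events
$\{\tau=\infty\}$ and $\{\tau<\infty\}$. As $t\to\infty$, the measures
$\rho_t$ converge weakly to $\rho=f_0+f_2$, where $f_2$ is the density of
$\E[\mathbf1_{\{\tau<\infty\}}N(U^Ta_\tau,U^TA_\tau U)]$. Joint lower
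semicontinuity of relative entropy and \eqref{eq:flux} give
\[
 D(\rho\|\gamma_k)\le|S[U]|^2+|R[U]|^2.
\]

\emph{Removing the stopping.} Both $f_1$ and $f_2$ have mass $\eta=\eta(U)$.
Write
\[
 D(f\|\gamma_k)-D(\rho\|\gamma_k)
 =\int f_0\log\frac f\rho-\int f_2\log\frac\rho\phi+\int f_1\log\frac f\phi.
\]
The first term is at most $\int f_0\log(1+f_1/f_0)\le\eta$. The second,
including its sign, is at most $-\int f_2\log(f_2/\phi)\le\eta\log(1/\eta)$,
by Jensen's inequality. By \eqref{eq:slicing}, the third is at most
$\int f_1(y)(Ck+|y|^2/2)\dd y$. This is at most $Ck\sqrt\eta$, because
$\E|U^TX|^4\le Ck^2$.
\end{proof}

\section{Estimates along the localization}\label{sec:estimates}

Our first goal is the following statement.

\begin{proposition}\label{prop:admissible}
The forms $S/C$ and $R/C$ are admissible.
\end{proposition}

The square of each norm in (a)--(d) is an integral over $t$. We treat
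$t\le1$ and $t\ge1$ separately, and usually omit the index $t$. For later use,
note that:
\begin{itemize}
\item the traces of $S_t$ are $Av$ and $T{:}A$;
\item the traces of $R_t$ are $T(v)$ and $\Gamma$, and $|R_t|=|\Gamma|$;
\item the double traces of $R_t$ are $|v|^2$ and $|T|^2$.
\end{itemize}

\subsection{Small times}

Fix $0<t\le1$ and write $\theta=tX+\sqrt tN$ with $N$ standard Gaussian.
Functions of $(x,\theta)$ are evaluated at $(X,\theta)$ when we take norms.
By \eqref{eq:kls} and the Gaussian Poincar\'e inequality,
\begin{equation}\label{eq:jointP}
 \Var f\le C\bigl(\|\nabla_xf\|_2^2+t\|\nabla_\theta f\|_2^2\bigr).
\end{equation}
The operator norm of $A$ need not be bounded independently of $n$. The next
lemma is our substitute for such a bound.

\begin{lemma}\label{lem:posterior}
Let $f(x,\theta)$ be smooth and real-valued, with derivatives of order at most
two bounded for $x$ in the support of $X$. Then
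\begin{multline*}
 \|\Cov(f,X\mid\theta)\|_2+\|\Cov(f,(X-a)^{\otimes2}\mid\theta)\|_2\\
 \le C\bigl(\|\nabla_xf\|_2+\|\nabla_\theta f\|_2+\|\nabla_\theta^2f\|_2\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\zeta(x,\theta)$ be a scalar- or vector-valued polynomial in $x$ whose
coefficients are bounded functions of $\theta$. Define $\He_0\zeta(x)$,
$\He_1\zeta(x)$, $\He_2\zeta(x)$ as the expectations of
$\zeta(x,tx+\sqrt tN)$ tensored with $1$, $N$, $N\otimes N-I$, respectively.
Bessel's inequality bounds their $L^2$ norms by $\sqrt2\|\zeta\|_2$.
Differentiating the Gaussian density of $\theta$ given $x$, we find
\[
 \nabla\He_j\zeta=\He_j\nabla_x\zeta+\sqrt t\,\He_{j+1}\zeta\qquad(j=0,1).
\]
Suppose that $\E[\zeta\mid\theta]=0$. Then $\E\He_0\zeta=0$, and
$\E\He_1\zeta=-\sqrt t\,\E[\zeta\otimes X]$ has norm at most
$\sqrt t\|\zeta\|_2$ by isotropy. So \eqref{eq:kls} yields
\begin{equation}\label{eq:recursion}
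\begin{aligned}
 \|\He_0\zeta\|_2&\le C\bigl(\|\He_0\nabla_x\zeta\|_2+\sqrt t\|\He_1\zeta\|_2\bigr),\\
 \|\He_1\zeta\|_2&\le C\bigl(\|\nabla_x\zeta\|_2+\sqrt t\|\zeta\|_2\bigr).
\end{aligned}
\end{equation}

Let $\xi(\theta)$ be bounded, with $\|\xi\|_2\le1$. First take
$\zeta=\xi(\theta)(x-a)$, where $\xi$ is a row vector or a matrix. Then
$\nabla_x\zeta=\xi$ and $\|\zeta\|_2\le t^{-1/2}$, so
$\|\He_0\zeta\|_2\le C$. Next take $\zeta=\ip\xi{(x-a)^{\otimes2}-A}$ with
$\xi$ a symmetric matrix. Its gradient $2\xi(x-a)$ is of the first type, and
the conditional Poincar\'e inequality gives $\|\zeta\|_2\le2/t$. In both
cases, \eqref{eq:recursion} shows that
\[
 \|\He_0\zeta\|_2\le C,\qquad\|\He_1\zeta\|_2\le Ct^{-1/2},\qquad
 \|\zeta\|_2\le Ct^{-1}.
\]

Now expand $f$ in Hermite polynomials of $N$, with $x$ fixed. The part of
degree one has norm at most $\sqrt t\|\nabla_\theta f\|_2$, and the part of
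degree at least two has norm at most $t\|\nabla_\theta^2f\|_2$. For scalar
$\zeta$ of either type, it follows that
\[
 |\E f\zeta|\le\sqrt{\Var f}\,\|\He_0\zeta\|_2
 +\sqrt t\|\nabla_\theta f\|_2\|\He_1\zeta\|_2
 +t\|\nabla_\theta^2f\|_2\|\zeta\|_2.
\]
Use \eqref{eq:jointP} and take the supremum over $\xi$.
\end{proof}

\begin{lemma}\label{lem:small}
For $0<t\le1$ and unit vectors $x,y$,
\[
 \E|Av|^2\le Cn/t,\qquad
 \E|Ax|^4+\E|T(x,y)|^4+n^{-2}\E|v|^4\le Ct^{-3/2}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:posterior} for linear functions gives
\begin{equation}\label{eq:directional}
 \|Ab\|_2+\|T(b)\|_2\le C|b|\qquad(b\in\R^n\text{ deterministic}).
\end{equation}
Next take $f=|X-a(\theta)|^2$. Its derivatives are
\[
 \nabla_xf=2(X-a),\qquad\nabla_\theta f=-2A(X-a),\qquad
 \nabla_\theta^2f=2A^2-2T(X-a).
\]
By \eqref{eq:amgm}, their conditional second moments are at most $4\Tr A$,
$4\Tr A^3$ and $C\Tr A^4$. So all three have $L^2$ norm at most $C\sqrt n$,
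by \eqref{eq:guan}. The two conditional covariances in
Lemma~\ref{lem:posterior} equal $v$ and $\nabla_\theta v+2A^2$, since
$\nabla_\theta T$ is the fourth cumulant. Hence
$\|v\|_2+\|\nabla_\theta v\|_2\le C\sqrt n$. By \eqref{eq:jointP},
$\|v-\E v\|_2\le C\sqrt{nt}$. With \eqref{eq:directional}, this gives
\[
 \|Av\|_2\le\|A\E v\|_2+t^{-1}\|v-\E v\|_2\le C\sqrt{n/t}.
\]

Each vector $\xi\in\{Ax,\ T(x,y),\ v/\sqrt n\}$ has now been shown to satisfy
$\E|\xi|^2\le C$. By \eqref{eq:T} and $A\le I/t$, the quantity $t|\xi|^2$ is
bounded, respectively, by
\[
 \ip{Ax}x,\qquad8\ip{Ax}x\ip{Ay}y,\qquad8n^{-1}\Tr A^2.
\]
These have bounded third moments, because
$\E\ip{Ax}x^r\le\E\ip Xx^{2r}\le C_r$ and $(n^{-1}\Tr A^2)^3\le n^{-1}\Tr A^6$.
Therefore $\E|\xi|^4\le(\E|\xi|^2\,\E|\xi|^6)^{1/2}\le Ct^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}: times $t\le1$]
The weights are $O(t^{3/4})$, so we can afford a factor $t^{-3/2}$ in each
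expected square. By \eqref{eq:guan},
$\E\|A\|_\op^r\le(\E\Tr A^{3r})^{1/3}\le C_rn^{1/3}$.

(a) By \eqref{eq:amgm} and \eqref{eq:Gamma}, $|S_t|^2\le8\Tr A^5$ and
$|R_t|^2\le64\Tr A^6$. Both have mean at most $Cn$.

(b) By \eqref{eq:T}, the squared norms of the slices of $S_t$ and $R_t$ are at
most $8\|A\|_\op^5$ and $64\|A\|_\op^6$. Both have mean at most $Cn^{1/3}$.

(c) We have $|S_t(x,y,z)|\le|Ax||T(y,z)|$ and
$|R_t(x,y,z,u)|\le|T(x,y)||T(z,u)|$. Their second moments are at most
$Ct^{-3/2}$ by Lemma~\ref{lem:small}.

(d) Lemma~\ref{lem:small} handles $Av$ and $|v|^2$, and $\Gamma$ was bounded
in (a). For the rest,
\[
 |T{:}A|^2\le8t^{-1}\Tr A^4,\qquad|T(v)|^2\le64n\|A\|_\op^6,\qquad
 |T|^4\le64n\Tr A^6.
\]
The means are at most $Cn/t$, $Cn^{4/3}$ and $Cn^2$, as required.
\end{proof}

\subsection{Large times}

Put
\[
 \hat A=tA,\qquad K=I-\hat A,\qquad\hat T=t^{3/2}T,\qquad\hat v=t^{3/2}v,
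 \qquad\cM[\xi]=\int_1^\infty\E\xi_t\,\frac{\mathrm dt}t.
\]
Then $0\le K\le I$, and \eqref{eq:T} gives
\begin{equation}\label{eq:That}
 |\hat T(x)|^2\le8\ip{\hat Ax}x\le8|x|^2,\qquad|\hat T{:}M|^2\le8|M|^2.
\end{equation}

\begin{lemma}\label{lem:large}
The process $\Tr K_t$ is a supermartingale. For every unit vector $b$,
\[
 \cM\bigl[\ip{\hat AKb}b\bigr]\le1,\qquad\cM\bigl[|\hat T(b)|^2\bigr]\le2,
 \qquad\cM[\Tr K]+\cM\bigl[|\hat v|^2\bigr]\le Cn.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sde}, $\mathrm dK=-tT(\mathrm dW)-AK\dd t$, with $AK\ge0$. Since
$K_0=I$ and $K\ge0$, we obtain the supermartingale property and
$\E\int_0^\infty\ip{AKb}b\dd t\le1$. The drift of $|Kb|^2$ is
$t^2|T(b)|^2-2\ip{AK^2b}b$. As $|K_tb|\le1=|K_0b|$ and $AK^2\le AK$, it
follows that $\E\int_0^\infty t^2|T(b)|^2\dd t\le2$. This proves the first two
bounds.

Let $e^{-\psi}$ be the density of $z=\theta_t/\sqrt t=\sqrt tX+N$. Direct
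differentiation gives
\[
 \nabla\psi=z-\sqrt t\,a,\qquad\nabla^2\psi=K,\qquad\nabla^3\psi=-\hat T.
\]
Thus $\E\Tr K=\E|\nabla\psi|^2$ is the Fisher information $\mathcal I(z)$.
Substitute $r=1/t$ and use de Bruijn's identity, with $h$ the differential
entropy:
\[
 \cM[\Tr K]=\int_0^1\mathcal I(X+\sqrt rN)\dd r
 \le2\bigl(h(X+N)-h(X)\bigr)\le Cn.
\]
The last step uses $h(X+N)\le\frac n2\log(4\pi e)$ and \eqref{eq:slicing}.

Finally, let $\mathcal L=\Delta-\nabla\psi\cdot\nabla$, so that
$\mathcal L\nabla\psi=-\hat v-K\nabla\psi$. Apply the integrated Bochner
formula
$\E(\mathcal Lu)^2=\E|\nabla^2u|^2+\E\ip{K\nabla u}{\nabla u}$ to each
$u=\partial_i\psi$ and sum:
\[
 \E|\hat v+K\nabla\psi|^2=\E|\hat T|^2+\E\Tr K^3.
\]
Consequently $\E|\hat v|^2\le2\E|\hat T|^2+4\E\Tr K$. Since
$\cM[|\hat T|^2]\le2n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}: times $t\ge1$]
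Up to a constant, the weights replace $A,T$ by $\hat A,\hat T$ in the
definitions of $S_t,R_t$, and replace the time integral by $\cM$.

A slice of the cubic form in its second or third argument has norm at most
$|\hat T(b)|$. In its first argument the slice is
$\hat T(\hat Ab)=\hat T(b)-\hat T(Kb)$, and
$|\hat T(Kb)|^2\le8\ip{\hat AKb}b$ by \eqref{eq:That}. A slice of the quartic
form has squared norm at most $8|\hat T(b)|^2$. By Lemma~\ref{lem:large}, all
slices therefore have bounded norm. This gives (a), (b) and (c).

For (d), the traces of the cubic form are $\hat A\hat v$ and
$\hat v-\hat T{:}K$, and $|\hat T{:}K|^2\le8\Tr K$. For the quartic form,
$|\hat T(\hat v)|^2\le8|\hat v|^2$, and the other trace is covered by (a). The
double traces satisfy $|\hat v|^4\le8n|\hat v|^2$ and
$|\hat T|^4\le8n|\hat T|^2$. Lemma~\ref{lem:large} gives the required bound in
each case.
\end{proof}

\subsection{The stopping time}

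\begin{proposition}\label{prop:stop}
One can choose $c_0$ so that $\E\eta(U)\le e^{-4n}$ whenever $k\le n/4$.
\end{proposition}

\begin{proof}
Take $U$ independent of $(X,B)$ and put $\ell_t=\lambda_{\min}(U^TA_tU)$. We
first show that
\begin{equation}\label{eq:fixedtime}
 \Pp\{t\ell_t\le\delta^3\}\le(C\delta)^{n/8}\qquad(t\ge1,\ 0<\delta<1/2).
\end{equation}
Any density with covariance $\Sigma$ has supremum at least
$\det(2\pi e\Sigma)^{-1/2}$, by the Gaussian entropy bound. Let $q$ be the
density of $Y=\theta_t/t$. It is log-concave with covariance at most $2I$, so
$q(y_0)\ge c^n$ at a maximum point $y_0$. Integrating
$\sqrt{q(y)q(y_0)}\le q((y+y_0)/2)$ gives $\int\sqrt q\le C^n$. By Bayes'
formula and \eqref{eq:slicing}, the conditional density of $X$ is at most
$C^nt^{n/2}/q(Y)$. Hence
\[
 \det(tA_t)^{-1/2}\le C^n/q(Y),\qquad\E\det(tA_t)^{-1/4}\le C^n.
\]
Since $tA_t\le I$, Markov's inequality shows that, outside an event of
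probability $C^n\delta^{n/8}$, we have $tA_t\ge\delta\Pi$ for an orthogonal
projection $\Pi$ of rank $m\ge n/2$. This projection is independent of $U$.

For a uniform unit vector $u$, comparison of volumes gives
\[
 \Pp\{|\Pi u|\le2\delta\}
 \le\frac{\operatorname{vol}(2\delta B_2^m\times B_2^{n-m})}
 {\operatorname{vol}B_2^n}\le(4\delta)^{n/2}.
\]
A $\delta$-net of $S^{k-1}$ has at most $(3/\delta)^{n/4}$ points. Thus
$\lambda_{\min}(U^T\Pi U)>\delta^2$ except with probability
$(48\delta)^{n/4}$, and \eqref{eq:fixedtime} follows.

Now set $c_0=\delta^3/8$ and $t_j=2^j$. Given $U$, the process $\ell_t$ is a
nonnegative supermartingale, because $A_t$ is a matrix supermartingale and
$\lambda_{\min}$ is concave and monotone. Suppose that
$\tau\in(t_{j-1},t_j]$, or that $j=0$ and $\tau\le1$. Then
$\ell_\tau\le2s(\tau)\le4c_0/t_j$. By optional stopping and Markov's
inequality, $t_j\ell_{t_j}\le\delta^3$ has conditional probability at least
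$1/2$. Therefore, for every integer $M\ge1$,
\[
 \Pp\{\tau\le t_M\}\le2(M+1)(C\delta)^{n/8}.
\]
If $t_M<\tau<\infty$, then $\tau\ell_\tau\le2c_0\le1/2$, so
$\Tr K_\tau\ge1/2$. By the supermartingale maximal inequality and the
monotonicity of $\E\Tr K_t$, this has probability at most
\[
 2\E\Tr K_{t_M}\le\frac{2\cM[\Tr K]}{\log t_M}\le\frac{Cn}M.
\]
Choose $M=\lceil e^{C_1n}\rceil$ with $C_1$ large, and then a sufficiently
small universal $\delta$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k>n/4$, then $D\le Ck\le C'\eps_{k,p}^2$ for every $U$, and all assertions
follow from \eqref{eq:metrics}. Let $k\le n/4$, and assume first that $X$ is
bounded. Propositions~\ref{prop:frames} and \ref{prop:admissible}, with
Markov's inequality, show that
\[
 |S[U]|+|R[U]|\le C\eps_{k,p}
\]
outside an event of probability $2e^{-3p}$. By Proposition~\ref{prop:stop},
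$\eta(U)\le e^{-n}$ outside an event of probability $e^{-3n}$, and then
$k\sqrt{\eta(U)}\le C/n^2$. Since $3e^{-3p}\le e^{-p}$,
Proposition~\ref{prop:entropy} proves \eqref{eq:main}.

For general $X$, condition on $|X|\le j$ and return to isotropic position by
affine maps tending to the identity. The resulting vectors converge to $X$ in
law. By lower semicontinuity, $D(\mu_U\|\gamma_k)$ is at most the lower limit
of the corresponding entropies, for every $U$. Fatou's lemma then gives
\eqref{eq:main} for $X$.

For \eqref{eq:moments}, we claim that
\begin{equation}\label{eq:alltails}
 \Pp\{d(\mu_U,\gamma_k)>C\eps_{k,q}\}\le e^{-q}\qquad(q\ge1).
\end{equation}
When $q\le n$, this follows from \eqref{eq:main} and \eqref{eq:metrics}. When
$q>n$, it is trivial for the bounded distances $\TV$ and $d_H$. For $W_2$, and
hence $W_1$, isotropy gives $W_2(\mu_U,\mu_{U'})\le|U-U'|$. By concentration
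on $SO(n)$ \cite[Theorem~5.17]{MeckesBook}, $W_2(\mu_U,\gamma_k)$ exceeds its
median by $C\sqrt{q/n}$ with probability at most $e^{-q}$. The median is at
most $C\eps_{k,1}$, and $\sqrt{q/n}\le\eps_{k,q}$. This proves
\eqref{eq:alltails}. Finally,
$\eps_{k,\lambda p}\le\lambda^{3/2}\eps_{k,p}$ for $\lambda\ge1$, so
integration of \eqref{eq:alltails} gives \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subspace}]
The same approximation reduces the problem to bounded $X$. Let $U$ be a
uniform $m$-frame. For $z\in S^{m-1}$ we have $\tau_{Uz}\ge\tau_U$, and hence
$\eta(Uz)\le\eta(U)$. The maps $z\mapsto S[Uz]$ and $z\mapsto R[Uz]$ are
homogeneous polynomials of degrees three and four. By polarization, each has
Lipschitz constant on the sphere at most $C$ times its supremum. Each supremum
is therefore at most twice the maximum over a fixed net of cardinality
$e^{C_1m}$.

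Apply Proposition~\ref{prop:frames} with $k=1$ and $p=(C_1+3)m\le n$ at every
point of the net. Outside an event of probability $2e^{-3m}+e^{-3n}\le e^{-m}$,
both suprema are at most $C\eps_{1,m}$ and $\eta(U)\le e^{-n}$.
Proposition~\ref{prop:entropy} now applies to every $u=Uz$.
\end{proof}

\appendix
\section{Checking the exponents}\label{app}

Let $k,p\le n$, and put $x=k^{3/2}/n$, $y=\sqrt{kp}/n$ and $z=(p/n)^{3/2}$. We
verify the bounds used in Proposition~\ref{prop:frames}.

Suppose that $j+2r\le d$. Then \eqref{eq:terms} is at most
$n^{(1-d)/2}k^{j/2}p^{r/2}$. For $d=3$, the extreme cases $(j,r)=(3,0)$ and
$(1,1)$ give $x$ and $y$. For $d=4$, the extreme cases $(4,0)$, $(2,1)$ and
$(0,2)$ give
\[
 \frac{k^2}{n^{3/2}}\le x,\qquad\frac{k\sqrt p}{n^{3/2}}\le y,\qquad
 \frac p{n^{3/2}}\le y.
\]

If $r=d$, then \eqref{eq:terms} is at most $(p/n)^{d/2}\le z$.

In the remaining case, $1\le r<d$ and $j\le d-r$. Since
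$\sqrt{k/n}=x^{1/3}n^{-1/6}$ and $\sqrt{p/n}=z^{1/3}$, the term is at most
\[
 n^{1/6}\Bigl(\frac kn\Bigr)^{(d-r)/2}\Bigl(\frac pn\Bigr)^{r/2}
 \le\max\{x^{2/3}z^{1/3},\,x^{1/3}z^{2/3}\}\le x+z.
\]

Finally, the three quantities in \eqref{eq:traceterms} are at most $x+y$,
$x+x^{1/3}z^{2/3}$ and $x$, respectively.

\end{document}
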